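# Recoherence and saturation of the entanglement on stable periodic orbits of the $N$-atom Jaynes-Cummings model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ atomic purity of a coherent state launched on a stable periodic orbit of the $N$-atom Jaynes-Cummings model, counter-rotating terms included. Up to the Ehrenfest time $\sqrt N$ we prove an explicit recoherence law, governed by a shape function of the orbit. It accounts for the half-period oscillations seen numerically, and it shows that their correspondence with $\langle J_z\rangle$ can be reversed. Beyond that time, and up to any power of $N$, the atoms remain near the orbit and the time-averaged purity is asymptotic to $C/\sqrt N$, with $C$ an explicit classical integral. Between the scales $\sqrt N$ and $N$ the purity is close to this value at most times. The hypotheses are classical nondegeneracy conditions, which we verify for an explicit family of orbits.

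## I. INTRODUCTION

Two interacting quantum systems lose their individual coherence as they become entangled. When they have a classical limit, one would like to read this loss from the classical orbits. Zurek and Paz proposed that entropy production distinguishes regular from chaotic motion [1], and the idea was tested in the $N$-atom Jaynes-Cummings (Dicke) model in Ref. [2]. Angelo, Furuya, Nemes and Pellegrino [3] then found numerically, for $N=9$, that on a stable orbit of period $\tau$ the linear entropy oscillates with period near $\tau/2$ while rising to a plateau. They attributed these recoherences to the shape of the orbit and related them to the extrema of $\langle J_z\rangle$. They also observed that on the plateau the atomic state covers its whole phase space.

Much of the later analytical work linearizes the motion around one trajectory [4,5]. In this way Lerose and Pappalardi [5] expressed the entanglement of the Dicke model through a Gaussian covariance matrix, and obtained logarithmic entropy growth on regular orbits before the Ehrenfest time. For weakly coupled integrable systems, Žnidarič and Prosen [6] derived an algebraic decay of the purity and estimated the order of magnitude of its plateau. Sums over complex trajectories reproduce examples beyond the Ehrenfest time [7], but they require a selection of trajectories and carry no error bound.

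In this paper we obtain controlled asymptotics on both sides of the Ehrenfest time, assuming neither weak coupling nor integrability. We prove that the Gaussian formula has vanishing relative error for all $t=o(\sqrt N)$, and we identify the property of the orbit that produces the recoherences. Our main result concerns the later times, where that formula fails. There we compute the plateau, including its constant, on time windows reaching any power of $N$.

Section II presents the model and reduces the purity to an explicit sum. Section III treats the recoherences and Section IV the plateau. Section V is a summary.

## II. THE MODEL

With $\hbar=1$, $J=N/2$ and $\omega_0,\varepsilon>0$, the Hamiltonian is

$$H=\omega_0a^\dagger a+\varepsilon J_z+\frac{G}{\sqrt N}(aJ_++a^\dagger J_-)+\frac{G'}{\sqrt N}(a^\dagger J_++aJ_-).$$

The initial state $\psi(0)$ is a product of a spin coherent state and a field coherent state. We study the purity $P(t)=\mathrm{Tr}\,\rho_a(t)^2$. The linear entropy is $\delta=1-P$.

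Put $h=N^{-1/2}$ and use the Holstein-Primakoff representation

$$J_z=c^\dagger c-N/2,\qquad J_+=\sqrt N\,c^\dagger(1-h^2c^\dagger c)_+^{1/2},$$

which leaves the physical subspace $c^\dagger c\le N$ invariant. Let $Z$ be the vector of the four quadratures of $c$ and $a$. Replacing $hZ$ by $z=(q_a,p_a,q_f,p_f)$ turns $H/N$ into

$$\mathcal H=\frac{\omega_0}2(q_f^2+p_f^2)+\frac\varepsilon2(q_a^2+p_a^2-1)+\sqrt{1-\frac{q_a^2+p_a^2}2}\,(G_+q_aq_f+G_-p_ap_f),$$

where $G_\pm=G\pm G'$. The symplectic form is $\Omega=\Omega_a+\Omega_f$, with $\Omega_a(z,z')=q_ap_a'-p_aq_a'$.

**The orbit.** The centre of $\psi(0)$ is a fixed point $z$ of phase space, lying on a periodic orbit. We assume:

(i) The two nontrivial Floquet multipliers lie on the unit circle and are not roots of unity.

The orbit then belongs to an analytic family $\gamma(\theta,I)$, labelled by the action $I=\oint p\,dq/2\pi$. The energy is $\mathcal E(I)$, and $\theta$ advances at the rate $\omega=\mathcal E'=2\pi/\tau$. The initial point is $\gamma(0,I_0)$, and an omitted argument $I$ means $I_0$. We also assume:

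(ii) The twist $\alpha=\omega'(I_0)$ is nonzero.

(iii) The atomic projection $\gamma_a$ avoids the border $q_a^2+p_a^2=2$. The projections $\gamma_a$ and $\gamma_f$ have nonvanishing velocity, and their self-crossings, if any, are transversal.

The vectors $X=\partial_\theta\gamma$ and $Y=\partial_I\gamma$ satisfy $\Omega(X,Y)=1$, because $\omega\,\Omega(X,\cdot)=d\mathcal H$. By Floquet's theorem they extend to a smooth periodic symplectic basis $S=(X,Y,U_1,U_2)$. In its coordinates $w=(x,p,y,p_y)$ the linearized flow is generated by

$$\tfrac12\omega'(I)\,p^2+\tfrac12\nu(I)\,(y^2+p_y^2).$$

By (i), $\nu/\omega$ is irrational. Define $m(\theta)$, $\beta(\theta)$ and the **shape function** $b(\theta)\ge0$ by

$$m=\Omega_a(X,Y),\qquad b\,e^{i\beta}=\Omega_a(X,U_1+iU_2).\tag{1}$$

Write $y_\phi=y\cos\phi+p_y\sin\phi$. Displacements across the two projected curves are measured by the linear forms

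$$u_a=\Omega_a(X,\cdot)=mp+by_\beta,\qquad u_f=\Omega_f(X,\cdot)=(1-m)p-by_\beta.\tag{2}$$

By (iii) both forms are nonzero. They involve different variables, so they are not proportional. Hence $b>0$.

The initial fluctuations have a block diagonal covariance $\Sigma_0$. Its field block is half the identity. Its atomic block has radial variance $\varsigma/2$ and tangential variance $1/(2\varsigma)$, where $\varsigma=1-(q_a^2+p_a^2)/2$. Regarding $w$ as a centred Gaussian vector for which $S(0)w$ has covariance $\Sigma_0$, set

$$D(\phi)=\det\mathrm{Cov}(p,y_\phi)>0,$$

$$\sigma_a^2(\theta,\phi)=\mathrm{Var}\big(m(\theta)p+b(\theta)y_\phi\big),\qquad \sigma_f^2(\theta,\phi)=\mathrm{Var}\big((1-m(\theta))p-b(\theta)y_\phi\big).$$

All our formulas are expressed in these classical quantities.

**Conventions.** We write $f\lesssim f'$ if $|f|\le C_\epsilon h^{-\epsilon}f'$ for every $\epsilon>0$. *Negligible* means $O(h^M)$ for every $M$. We use the norms $\|u\|_{(j)}=\|(1+|\hat w|^2)^{j/2}u\|$. The number operator of $(\hat y,\hat p_y)$ is $\hat n$, with eigenfunctions $e_n(y)$.

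**A moving frame.** Let $T(z)=e^{-i\Omega(z,Z)}$. Let $\mu(\theta,I)$ be a smooth family of unitaries with $\mu^\dagger Z\mu=S\hat w$, with its phase chosen to make it periodic in $\theta$. The one-form $\frac12\Omega(d\gamma,\gamma)+\theta\,dI$ is closed; call its primitive $\chi$. Define

$$V(\theta,I)=e^{iN\chi}\,T(\gamma/h)\,\mu .$$

Then $V(\theta+2\pi,I)=e^{2\pi iNI}V(\theta,I)$. From $T^\dagger i\,dT=\Omega(dz,Z)+\frac12\Omega(dz,z)$ we get

$$V^\dagger i\partial_\theta V=\hat p/h+\Gamma_1,\qquad V^\dagger i\partial_IV=-N\theta-\hat x/h+\Gamma_2,\tag{3}$$

where $\Gamma_1,\Gamma_2$ are quadratic in $\hat w$ and independent of $h$. Duhamel's formula gives

$$\|V(\theta+hx)u-V(\theta)e^{-ix\hat p}u\|\le Ch(1+|x|)^3\|u\|_{(2)},\tag{4}$$

$$V(\theta,I_0+h\eta)=V(\theta)e^{i\eta(\theta/h+\hat x)}-ih\int_0^\eta V(\theta,I_0+h\eta')\,\Gamma_2\,e^{i(\eta-\eta')(\theta/h+\hat x)}d\eta'.\tag{5}$$

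Separated wave packets obey the standard bound

$$|\langle T(z)u,u'\rangle|\le C_j(1+|z|)^{-j}\|u\|_{(j)}\|u'\|_{(j)}.\tag{6}$$

The orbit is embedded in phase space, so (6) with $j=2$ and Schur's test yield

$$\Big\|\int_0^{2\pi} V(\theta,I)u(\theta)\,d\theta\Big\|^2\le Ch\int_0^{2\pi}\|u(\theta)\|_{(2)}^2\,d\theta.\tag{7}$$

About a point $\lambda_0<1$, the Taylor remainder of order $M$ of $(1-\lambda)_+^{1/2}$ is $O(|\lambda-\lambda_0|^{M+1})$ on all of $\lambda\ge0$. The spectral theorem therefore gives

$$V^\dagger HV=N\mathcal E+\omega\hat p/h+H_2+hH_3+\dots+h^{M-2}H_M+\text{remainder}.\tag{8}$$

Here $H_j$ is a homogeneous noncommutative polynomial of degree $j$ in $\hat w$. On a vector $u$, the remainder is bounded by finitely many terms $Ch^{j-2}\|u\|_{(j)}$ with $j>M$.

The operator $H_2-\omega\Gamma_1$ generates the linearized flow in the basis $S$. It thus equals $\mathcal K=\omega'\hat p^2/2+\nu\hat n$ plus a real scalar. A periodic change of the phase of $\mu$ makes that scalar a function $\mathcal E_0(I)$ alone.

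Equations (3) and (8) now give Hepp's approximation [8] by Duhamel's formula. Up to a phase, for $0\le t\le1/h$,

$$\psi(t)=V(\omega t)e^{-it\mathcal K}u_0+O\big(h(1+t)^4\big),\tag{9}$$

where $u_0(p,y)$ is the Gaussian state with the covariance of $w$ specified above. The case $t=0$ follows from the same expansion, applied to the rotation that produces the spin coherent state from the vacuum.

**Long times.** We extend (9) with quasimodes built from wave packets along the orbits. The construction goes back to Refs. [9], and we give the version needed here.

Put $g(p)=e^{-p^2/2}$, $I_k=k/N$ for $k\in\mathbb Z$, and $\eta_k=(I_k-I_0)/h$. Expand $u_0(\eta,y)=\sum_nv_n(\eta)e_n(y)$. Since $u_0$ is Gaussian, $v_n$ and its derivatives are $O(e^{-(n+\eta^2)/C})$. With negligible error we discard $n>\ln^2N$ and cut $v_n$ off smoothly at $|\eta|\sim\ln^2N$.

**Lemma 1.** *For each $K$ there are real numbers*

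$$E_{kn}=N\mathcal E(I_k)+\mathcal E_0(I_k)+n\nu(I_k)+\sum_{j=2}^Mh^j\mathcal E_j(I_k,n)\tag{10}$$

*such that $\|\psi(t)-\Psi_t\|\lesssim h^{1/2}$ for $0\le t\le N^K$, where*

$$\Psi_t=\oint V(\theta)F_t(\theta)\frac{d\theta}{2\pi},\qquad F_t(\theta)=\sum_{k,n}v_n(\eta_k)\,e^{i\eta_k\theta/h-itE_{kn}}\,g(p-\eta_k)\,e_n(y).$$

*The $\mathcal E_j$ and their $I$-derivatives are polynomially bounded in $n$.*

*Proof.* The family $V(\theta,I_k)$ is periodic. For periodic $u$ put $\mathcal V[u]=\oint V(\theta,I_k)u(\theta)\,d\theta/2\pi$. Integration by parts and (3) give

$$\mathcal V[pu]=-h\,\mathcal V[(\Gamma_1+i\partial_\theta)u].\tag{11}$$

Apply (8) to $u=g(p)f(\theta,y)$, and remove $\omega p/h$ by (11). Each resulting term is $g$ times a polynomial in $p$. Keep the constant term of that polynomial, and apply (11) to the rest, which gains a factor $h$. Repeating this gives

$$H\mathcal V[gf]=\mathcal V\Big[g\Big(N\mathcal E+\mathcal E_0+\nu\hat n-i\omega\partial_\theta+\sum_{j=1}^Mh^jL_j\Big)f\Big]+O(h^{M+1}),$$

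with all coefficients evaluated at $I_k$. The $L_j$ are differential operators in $\theta,y$, with coefficients polynomial in $y$ and smooth in $\theta,I$. Both $H_3$ and division by $p$ reverse parity, so $L_1$ reverses parity in $y$.

Now apply Rayleigh-Schrödinger theory to order $M$, starting from $f=e_n$. Only components $e_{n'}$ with $|n'-n|\le C_M$ occur. By (i), the divisors $\nu(n'-n)+\omega l$ with $(n',l)\ne(n,0)$ stay away from zero for $I$ near $I_0$. All corrections are thus smooth in $I$ and polynomially bounded in $n$. The first-order energy shift vanishes by parity.

We obtain $\varphi_{kn}=\mathcal V[gf]$ with $\|(H-E_{kn})\varphi_{kn}\|\lesssim h^{M+1}$. Since $H$ is self-adjoint, replacing $E_{kn}$ by its real part does not increase this norm. For large $M$, the sum $\sum v_n(\eta_k)e^{-itE_{kn}}\varphi_{kn}$ therefore follows the exact evolution of its initial value to within $O(h)$ on $[0,N^K]$.

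By (5) and (7), each term of that sum differs by $\lesssim h^{3/2}$ from the corresponding term of $\Psi_t$. There are $\lesssim1/h$ terms, so the total difference is $\lesssim h^{1/2}$.

It remains to compare initial values. Poisson summation in $k$ gives, up to a negligible error,

$$\Psi_0=\int_{\mathbb R}dx\,V(hx)\int\frac{d\eta}{2\pi}e^{i\eta x}g(p-\eta)u_0(\eta,y).$$

By (4) and Fourier inversion this is $V(0)u_0+O(h)$. ∎

**The purity as a sum.** With $u,u'$ atomic and $v,v'$ field coordinates, let

$$Q(\psi_1,\dots,\psi_4)=\int\overline{\psi_1(u,v)}\;\overline{\psi_2(u',v')}\;\psi_3(u',v)\,\psi_4(u,v').$$

The purity is $P[\psi]=Q(\psi,\psi,\psi,\psi)$. Its fourth root is the Schatten 4-norm of the kernel $\psi$. Hence

$$\big|P[\psi]^{1/4}-P[\psi']^{1/4}\big|\le\|\psi-\psi'\|.\tag{12}$$

For four pairs $(k_i,n_i)$, write $\eta_i=\eta_{k_i}$ and $E_i=E_{k_in_i}$, and put

$$l=k_1+k_2-k_3-k_4,\qquad r=n_1+n_2-n_3-n_4,\qquad \Delta=E_1+E_2-E_3-E_4,$$

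$$A=\eta_3-\eta_1,\qquad B=\eta_4-\eta_1,\qquad \eta=(\eta_3+\eta_4)/2.$$

With $A'=(1-m)A/b$ and $B'=mB/b$, define

$$q_{\mathbf n}(\theta,A,B)=\frac{e^{ir\beta-i\varkappa AB}}{b}\int e_{n_1}(y)\,e_{n_2}(y+A'-B')\,e_{n_3}(y+A')\,e_{n_4}(y-B')\,dy,\tag{13}$$

$$W_{l\mathbf n}(\eta,A,B)=\overline{v_{n_1}(\eta_1)v_{n_2}(\eta_2)}\,v_{n_3}(\eta_3)v_{n_4}(\eta_4)\,g(hl)\oint e^{-il\theta}q_{\mathbf n}\frac{d\theta}{2\pi}.$$

The smooth real periodic function $\varkappa(\theta)$ is defined in the next proof and drops out of our results. The $W_{l\mathbf n}$ are Schwartz functions uniformly in $h$, with seminorms decreasing faster than any power of $|l|+|\mathbf n|$.

**Lemma 2.** *Let $\Pi(t)=h^3\sum_{k_i,n_i}W_{l\mathbf n}\,e^{it\Delta}$. For each $\epsilon>0$ there is a probability measure $\pi_h$ on the circle, independent of $t$, such that, up to a negligible error,*

$$|P[\Psi_t]-\Pi(t)|\le Ch^{4-\epsilon}\int\|F_t(\theta)\|_{(2)}^4\,d\pi_h(\theta).\tag{14}$$

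*Proof.* Write $P[\Psi_t]$ as an integral over $\theta_1,\dots,\theta_4$. By (6) in the doubled space, the integrand is negligible unless the atomic centres of the pairs $(1,4),(2,3)$ and the field centres of the pairs $(1,3),(2,4)$ agree to within $\lesssim h$.

These four pairs form a cycle. By (iii), either all the $\theta_i$ are within $\lesssim h$ of each other, or all are within $\lesssim h$ of the finite set of self-crossing parameters. By Hölder's inequality, the second region contributes an error of the form (14).

In the first region put $\theta_2=\theta$ and $\theta_i=\theta+hx_i$. Replace $V(\theta_i)$ by $V(\theta)e^{-ix_i\hat p}$. By (4) and Hölder's inequality this costs $\lesssim h^4\oint\|F_t\|_{(2)}^4d\theta$. The packets are now displaced by $x_iX$, and both projections of $X$ are nonzero. So (6) lets us extend the $x_i$ integrals to $\mathbb R^3$.

The form $Q$ is invariant under product unitaries. We may therefore drop $T$ and take $u_a,u_f$ of (2) as the coordinates $u,v$. In this representation

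$$(\mu f)(u,v)=e^{i\Phi(u,v)}b^{-1/2}\,(e^{-i\beta\hat n}f)\Big(p,\frac{u-mp}{b}\Big),\qquad p=u+v.$$

Here $\Phi$ is real and quadratic, because two metaplectic maps that diagonalize the same two independent commuting quadratures differ by such a phase. Only its mixed term $\varkappa uv$ survives in $Q$. For $f_i=\varphi_i(p)e_{n_i}(y)$ we find

$$Q(\mu f_1,\dots,\mu f_4)=\int\overline{\varphi_1(p)\varphi_2(p+A+B)}\,\varphi_3(p+A)\varphi_4(p+B)\,q_{\mathbf n}\,dp\,dA\,dB .$$

For $i=1,3,4$, the $x_i$ integral replaces $\varphi_i(p)=e^{-ix_i(p-\eta_i)}g(p-\eta_i)$ by $2\pi$ times the Dirac mass at $\eta_i$. The remaining factor $\varphi_2$ becomes $g(hl)$, and the phases $e^{i\eta_i\theta/h}$ combine to $e^{-il\theta}$. The result is $\Pi(t)$. ∎

In $\Pi$, only terms with $\eta,A,B,l,n_i\lesssim1$ matter. Taylor expansion of (10) gives

$$\Delta=\omega l+\nu r+\tilde\alpha AB+h(d_0\eta+d_1A+d_2B)+h^2\Delta_2,\tag{15}$$

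where $\Delta_2$ and its derivatives are polynomially bounded, and

$$\tilde\alpha=\alpha+h\omega''\eta,\qquad d_0=\alpha l+\nu'r,$$

$$d_1=\tfrac12d_0+\nu'(n_4-n_1),\qquad d_2=\tfrac12d_0+\nu'(n_3-n_1).$$

Now let $1\le t\le N^{1-\kappa}$ with $\kappa>0$ fixed, and put $s=ht$. The sum over $\eta$ can be replaced by an integral, since each integration by parts in a nonzero Poisson mode gains $\lesssim h(1+s)$. For $(A,B)\in h\mathbb Z^2$ we use Poisson summation and the exact Fresnel identity

$$\int f\,e^{i\lambda AB-i\xi A-i\xi'B}dA\,dB=\frac{2\pi}{|\lambda|}e^{-i\xi\xi'/\lambda}\big(e^{i\partial_A\partial_B/\lambda}f\big)\Big(\frac{\xi'}\lambda,\frac\xi\lambda\Big).$$

Up to a negligible error, this gives a sum over winding numbers $j,j'\in\mathbb Z$:

$$\Pi(t)=\frac{2\pi}{t}\sum_{l,\mathbf n}e^{it(\omega l+\nu r)}\sum_{j,j'}\int\frac{d\eta}{|\tilde\alpha|}\,e^{isd_0\eta-i\xi\xi'/(\tilde\alpha t)}\;\widetilde W_{l\mathbf n}\Big(\eta,\frac{\xi'}{\tilde\alpha t},\frac{\xi}{\tilde\alpha t}\Big).\tag{16}$$

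Here $\xi=2\pi j/h-sd_1$ and $\xi'=2\pi j'/h-sd_2$. The amplitude

$$\widetilde W=e^{i\partial_A\partial_B/(\tilde\alpha t)}\big(We^{ith^2\Delta_2}\big)$$

obeys the same bounds as $W$, and $\widetilde W=W+O(1/t+th^2)$ in every Schwartz seminorm.

## III. ENTANGLEMENT DYNAMICS BEFORE THE EHRENFEST TIME

Let $\Sigma_a(t)$ be the atomic block of the covariance obtained from $\Sigma_0$ by the linearized flow.

**Theorem 1.** *Assume (i)–(iii), and let $t_N=o(\sqrt N)$. Uniformly for $0\le t\le t_N$,*

$$P(t)=\frac{1+o(1)}{2\sqrt{\det\Sigma_a(t)}}.\tag{17}$$

*If $t\to\infty$ with $t=o(\sqrt N)$, then*

$$P(t)=\frac{1+o(1)}{2|\alpha|\,t\;b(\omega t)\,\sqrt{D\big(\nu t+\beta(\omega t)\big)}}.\tag{18}$$

The expression in (17) is the known Gaussian one [4,5]. The theorem establishes it far beyond the range of the norm estimate (9).

*Proof.* Put $\phi=\nu t+\beta(\omega t)$. Along the linearized flow, $u_a(t)=mp+by_\phi$ in terms of the initial variables. An atomic coordinate conjugate to $u_a$ takes the value 1 on $X$, so it equals $\alpha tp$ plus a linear form with bounded coefficients. Hence

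$$\det\Sigma_a(t)=\alpha^2t^2\,b(\omega t)^2D(\phi)+O(1+t).\tag{19}$$

For $t\le h^{-1/10}$, the error in (9) is $o((1+t)^{-1/4})$. Then (17) follows from (12), (19) and the formula for the purity of a Gaussian state. By (19), it remains to prove (18) for $t\ge h^{-1/10}$ and $s\to0$.

For $s\le1$, the factor $e^{-itE_{kn}}$ equals $e^{-it(\omega\eta_k/h+\alpha\eta_k^2/2)}$ times a function of $\eta_k$ with polynomially bounded derivatives. Poisson summation and the one-dimensional Fresnel identity give

$$\|F_t(\theta)\|_{(2)}\le\frac{C}{h\sqrt t}\sum_{j}\Big(1+\frac{|\theta-\omega t+2\pi j|}{s}\Big)^{-2}.\tag{20}$$

The error (14) is therefore $\lesssim t^{-2}=o(1/t)$.

In (16), the terms with $(j,j')\ne(0,0)$ sample a Schwartz function on a lattice of spacing of order $1/s$, away from the origin. They contribute $o(1/t)$. The remaining term gives

$$\Pi(t)=\frac{2\pi}{|\alpha|t}\Big[\sum_{l,\mathbf n}e^{it(\omega l+\nu r)}\int W_{l\mathbf n}(\eta,0,0)\,d\eta+o(1)\Big].$$

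Up to $O(h)$, the sum over $l$ is the Fourier series of $q_{\mathbf n}$ at $\theta=\omega t$. By (13), the sum in the bracket becomes

$$\frac1{b(\omega t)}\int\big|e^{-i\phi\hat n}u_0(\eta,y)\big|^4d\eta\,dy=\frac{1}{4\pi\,b(\omega t)\sqrt{D(\phi)}}.$$

The equality holds because $|e^{-i\phi\hat n}u_0|^2$ is the Gaussian density of $(p,y_\phi)$. Finally, the error of Lemma 1 is $o(t^{-1/4})$, so (12) transfers the result to $\psi(t)$. ∎

**The role of the shape.** Equation (18) can be written

$$-\ln P=\ln(2|\alpha|t)+\ln b(\omega t)+\tfrac12\ln D\big(\nu t+\beta(\omega t)\big)+o(1).$$

Since $\nu/\omega$ is irrational, the mean of the $D$ term over successive passages through a point of the orbit is the same for every point. **The oscillation locked to the orbit is therefore $\ln b$.** Geometrically, by (2), $b$ is proportional to the speed of the atomic projection times the width of the atomic shadow of a thin invariant tube around the orbit.

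The vector $U_1+iU_2$ is a normalized eigenvector of the monodromy matrix, unique up to a phase and conjugation. So $b$ is invariant under every symmetry of the flow that acts canonically on atoms and field separately. This explains two observations of Ref. [3].

- If the orbit is invariant under the parity $z\to-z$, then $\gamma(\theta+\pi)=-\gamma(\theta)$ and $b(\theta+\pi)=b(\theta)$. The locked oscillation repeats after $\tau/2$.
- For $G'=0$, on the circular orbits generated by joint rotation of atoms and field, $b$ is constant. The locked oscillation disappears.

**An explicit family.** Take the parameters of Ref. [3]: $\omega_0=\varepsilon=1$, $G=0.5$, $G'=0.2$. The normal modes at $z=0$ are

$$q_\pm=\frac{q_a\pm q_f}{\sqrt2}=\sqrt{2I_\pm/\lambda_\pm}\,\sin\theta_\pm,\qquad p_\pm=\frac{p_a\pm p_f}{\sqrt2}=\sqrt{2I_\pm\lambda_\pm}\,\cos\theta_\pm,$$

with $\lambda_+^2=17/13$ and $\lambda_-^2=3/7$. Their squared frequencies are $2.21$ and $0.21$. The frequency ratio is irrational, so Lyapunov's centre theorem gives an analytic family of elliptic orbits tangent to the $+$ plane. For small $I$ both projections are nearly ellipses, and (iii) holds.

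Write $r_\pm^2=q_\pm^2+p_\pm^2$ and $R_\pm=G_+q_\pm^2+G_-p_\pm^2$. The Hamiltonian $\mathcal H$ has no cubic part, and its quartic part is

$$-\tfrac1{16}\big[r_+^2+r_-^2+2(q_+q_-+p_+p_-)\big](R_+-R_-).$$

Its angular average contains $\frac12\alpha I_+^2+\nu'I_+I_-$. With $\Lambda=\lambda_+/\lambda_-$, the limits as $I\to0$ are

$$\frac\nu\omega\to\sqrt{\frac{21}{221}},\qquad \alpha\to-\frac{3G_+\lambda_+^{-2}+3G_-\lambda_+^2+2G}{16}=-\frac{209}{884},\qquad \nu'\to\frac{G'}{8}\big(\Lambda-\Lambda^{-1}\big)=\frac{2}{\sqrt{4641}}.\tag{21}$$

An analytic function with an irrational limit takes rational values at only countably many points. Thus (i)–(iii) hold for all but countably many small $I$.

To leading order in $I$, definition (1) and $J_z/N=(q_a^2+p_a^2-1)/2$ give

$$b^2=\frac I2\big(\Lambda\sin^2\theta+\Lambda^{-1}\cos^2\theta\big),\qquad \frac{J_z}N+\frac12=\frac I2\big(\lambda_+^{-1}\sin^2\theta+\lambda_+\cos^2\theta\big).$$

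By (7) and (20), $\langle J_z\rangle/N$ follows this classical value for $1\le t=o(\sqrt N)$. Since $\Lambda,\lambda_+>1$, the maxima of $J_z$ are *minima* of $b$.

The factor $D$ cannot compensate for this. As $I\to0$, $p$ and $y_\phi$ become independent and $\max D/\min D\to\lambda_-^{-2}$, whereas $b^2$ varies by the factor $\Lambda^2=\lambda_+^2\lambda_-^{-2}$. So for small $I$ and $1\ll t\ll\sqrt N$, the purity at each maximum of $J_z$ exceeds that at the neighbouring minima. The ratio is asymptotically at least $\sqrt{17/13}$. On these orbits the linear entropy is lower when the atoms are closer to the border.

## IV. ENTANGLEMENT DYNAMICS ON THE PLATEAU

Let $\langle\cdot\rangle$ denote the uniform average over the three angles $\theta,\phi,\phi'$, and define

$$C_a=\Big\langle\frac1{\sqrt{2\pi[\sigma_a^2(\theta,\phi)+\sigma_a^2(\theta,\phi')]}}\Big\rangle .\tag{22}$$

Define $C_f$ in the same way from $\sigma_f$.

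**Theorem 2.** *Assume (i)–(iii), and fix $K\ge1$ and $\kappa>0$.*

*(a) There is $c_0>0$ such that $P(t)\ge c_0/\sqrt N$ for all $0\le t\le N^K$ and large $N$. Up to an arbitrarily small probability, the atoms remain in a subspace of dimension $O(\sqrt N)$ spanned by wave packets centred on $\gamma_a$.*

*(b) Suppose that $\nu'/\alpha$ is irrational. Uniformly over intervals $\mathcal T\subset[0,N^K]$ of length at least $N^{1/2+\kappa}$,*

$$\frac1{|\mathcal T|}\int_{\mathcal T}P(t)\,dt=\frac{C_a+C_f+o(1)}{\sqrt N}.$$

*(c) Suppose also that $\omega''(I_0)\ne0$ and $\mathcal T\subset[N^{1/2+\kappa},N^{1-\kappa}]$. Then*

$$\frac1{|\mathcal T|}\int_{\mathcal T}\big|\sqrt N\,P(t)-C_a-C_f\big|\,dt\to0 .$$

By (a) and (19), the Gaussian formula (17) fails for $\sqrt N\ll t\le N^K$. The time scale in Theorem 1 is thus optimal.

*Proof of (a).* Divide the circle into arcs of length at most $h$, using $O(1/h)$ arcs. On each arc, project the atomic factor of $V(\theta)F_t(\theta)$ onto the first $n_0$ number states, displaced to a point $\gamma_a/h$ of that arc.

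The discarded part is $V(\theta)F'(\theta)$ with $\|F'\|_{(2)}\le Cn_0^{-1}\|F_t\|_{(4)}$. Parseval's identity gives $\oint\|F_t\|_{(4)}^2d\theta\le C/h$. By (7), the total discarded vector has norm at most $C/n_0$.

The retained vector lies in an atomic subspace of dimension at most $Cn_0/h$. For a large fixed $n_0$, Lemma 1 shows that $\rho_a(t)$ has weight at least $1/2$ there. The Cauchy-Schwarz inequality gives $P\ge h/(4Cn_0)$. ∎

For (b) we need to count near-resonances. We use van der Corput's theorem [10]: if $|f''|\asymp\lambda$ on an interval of length $U\ge1$, then the sum of $f(k)-\lfloor f(k)\rfloor-\frac12$ over its integers is $O(U\lambda^{1/3}+\lambda^{-1/2})$.

**Lemma 3.** *Let $\zeta,\zeta'$ be real. The number of integer pairs with $1\le|k+\zeta|,|k'+\zeta'|\le L$ for which $(k+\zeta)(k'+\zeta')$ lies in a given interval of length $L_0$ is $O\big((L_0+L^{2/3})\ln^2 2L\big)$, with an absolute constant.*

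*Proof.* Consider a dyadic box $|k+\zeta|\asymp U$, $|k'+\zeta'|\asymp U'$ with fixed signs, and suppose by symmetry that $U\le U'$. If the box contains a solution with product $z_0$, all its solutions satisfy $|k'-f(k)|\le L_0/U$. Here $f(k)=z_0/(k+\zeta)-\zeta'$, and $|f''|\asymp U'/U^2$.

Their number is at most $\sum_k\big(\lfloor f+2L_0/U\rfloor-\lfloor f-2L_0/U\rfloor\big)$. By van der Corput's theorem this is $O\big(L_0+(UU')^{1/3}+U/\sqrt{U'}\big)$. Summing over the boxes proves the claim. ∎

*Proof of (b).* We may take $\kappa\le1/3$. Put $t_*=h^{-1-\kappa}\le|\mathcal T|$. The mean of $e^{it\Delta}$ over $\mathcal T$ has modulus at most

$$\vartheta(\Delta)=\min\Big(1,\frac2{t_*|\Delta|}\Big).$$

Fix $l,\mathbf n,\eta$ and write $A=hk$, $B=hk'$. By (15), up to an additive constant and an error $\lesssim h^2$,

$$\Delta=\tilde\alpha h^2\,(k+d_2/\tilde\alpha)(k'+d_1/\tilde\alpha).$$

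Call a term *axial* if one of the last two factors has modulus less than 1.

*Non-axial terms.* Apply Lemma 3 with $L\lesssim1/h$ and $L_0\lesssim h^{-1+\kappa}$. Each interval of length $1/t_*$ contains $\Delta$ for $\lesssim h^{-1+\kappa}$ pairs $(k,k')$. Summing over these intervals costs a logarithm, and there are $\lesssim1/h$ choices of $l,\mathbf n,\eta$. Hence

$$\sum_{\text{non-axial}}\vartheta(\Delta)\lesssim h^{-2+\kappa}.\tag{23}$$

These terms contribute $\lesssim h^{1+\kappa}$ to the mean of $\Pi$.

*Axial terms.* Suppose $|k+d_2/\tilde\alpha|<1$, so that $|k|\le C(1+|l|+|\mathbf n|)$. For fixed $l,\mathbf n,k$, the sum of $h^3|W|$ over $\eta,B$ is $O(h)$, with constants summable in $l,\mathbf n,k$. By dominated convergence we may treat each such triple separately.

We have $\Delta\to\omega l+\nu r$, so by (i) only $l=r=0$ survives. In that case

$$\Delta=hB\,[\alpha k+\nu'(n_3-n_1)]+O(h^2).$$

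Now $t_*h\to\infty$ and $\nu'/\alpha$ is irrational. Thus $\vartheta(\Delta)\to0$ for $B\ne0$, unless $k=0$ and $n_3=n_1$.

The surviving terms have $(k_3,n_3)=(k_1,n_1)$ and $(k_4,n_4)=(k_2,n_2)$, so $\Delta=0$ exactly. Divided by $h$, they form a Riemann sum. By (13) it converges to $\oint\frac{d\theta}{2\pi}\int f_\theta(u)^2du$, where

$$f_\theta(u)=\frac1b\sum_n\int|v_n(\eta)|^2\,e_n\Big(\frac{u-m\eta}b\Big)^2d\eta .$$

The function $\sum_n|v_n(\eta)|^2e_n(y)^2$ is the $\phi$-average of $|e^{-i\phi\hat n}u_0|^2$. So $f_\theta$ is the $\phi$-average of the centred Gaussian densities of variance $\sigma_a^2(\theta,\phi)$, and the limit is $C_a$.

The other axis gives $C_f$ in the same way, with $1-m$ in place of $m$. Terms near both axes contribute $O(h^2)$. The mean of $\Pi$ is therefore $h(C_a+C_f+o(1))$.

*Errors.* Expanding $\|F_t(\theta)\|_{(2)}^4$ shows that its mean is $\lesssim\sum\vartheta(\Delta)$ over all quadruples, uniformly in $\theta$. If $|l|$ exceeds a suitable power of $\ln N$, then $|\Delta|\ge\omega|l|/2$ by (10), and these terms sum to $\lesssim h^{-3}/t_*$. The others sum to $\lesssim h^{-2}$, by (23) and the number of axial terms. The mean of (14) is thus $\lesssim h^2$.

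Lemma 1 and (12) give $|P(t)-P[\Psi_t]|\lesssim h^{1/2}P[\Psi_t]^{3/4}+h^2$. By Jensen's inequality its mean is $\lesssim h^{5/4}$. Consequently

$$\frac1{|\mathcal T|}\int_{\mathcal T}|P-\Pi|\,dt=o(h),\tag{24}$$

which completes the proof. ∎

The two surviving pairings are familiar from infinite-time averages under the assumption of nondegenerate energy gaps [11]. Here they follow from classical hypotheses, on windows only slightly longer than $\sqrt N$.

*Proof of (c).* By (24) it suffices to study $\Pi/h$. We use (16) on unit intervals $s_0\le s\le s_0+1$, with $h^{-2\kappa}\le s\le h^{-1+2\kappa}$. Only $|j|,|j'|\lesssim s$ matter, and

$$\frac{\xi\xi'}{\tilde\alpha t}=\frac{4\pi^2jj'}{\tilde\alpha hs}-\frac{2\pi(jd_2+j'd_1)}{\tilde\alpha}+\frac{hs\,d_1d_2}{\tilde\alpha}.\tag{25}$$

*Terms with $j'=0$.* Their contribution to $\Pi/h$ is $O(1)$, with constants summable in $l,\mathbf n$. Since $hs\to0$, for fixed $l,\mathbf n$ it equals

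$$e^{it(\omega l+\nu r)}\frac{2\pi}{|\alpha|s}\sum_je^{2\pi ijd_2/\alpha}\int e^{isd_0\eta}\,W_{l\mathbf n}\Big(\eta,0,\frac{2\pi j}{\alpha s}\Big)d\eta+o(1).$$

As $s\to\infty$ this tends to zero unless $d_0=0$ and $d_2/\alpha\in\mathbb Z$, by integration and summation by parts. Irrationality of $\nu'/\alpha$ then forces $l=r=0$ and $n_3=n_1$. In that case the limit is $\int W_{0\mathbf n}(\eta,0,B)\,d\eta\,dB$, and these limits sum to $C_a$ as in (b).

The terms with $j=0$ likewise give $C_f$. The common term $j=j'=0$ is $O(1/s)$.

*Terms with $jj'\ne0$.* Fix $l,\mathbf n$ and omit the common phase $e^{it(\omega l+\nu r)}$. Insert $1/\tilde\alpha=1/\alpha-h\omega''\eta/\alpha^2+O(h^2\eta^2)$ in (25). Each term of $\Pi/h$ takes the form

$$s^{-1}a_{jj'}(s)\,e^{-4\pi^2i\,jj'/(\alpha hs)},\qquad |a_{jj'}|+|\partial_sa_{jj'}|\lesssim1 .$$

Here $a_{jj'}$ is the Fourier transform of a function of $\eta$ whose derivatives are all $\lesssim1$, evaluated at the frequency

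$$sd_0+\frac{4\pi^2\omega''\,jj'}{\alpha^2s}.$$

Because $\omega''\neq0$, the amplitude is negligible on $[s_0,s_0+1]$ unless $jj'$ lies in a fixed interval of length $\lesssim s_0$.

Group the terms by the product $k=jj'$. By the divisor bound, each group has amplitude $\lesssim1$. Integrating the cross terms once by parts, the mean square over $[s_0,s_0+1]$ is

$$\lesssim\frac1{s_0^2}\Big(s_0+\sum_{k\ne k'}\frac{hs_0^2}{|k-k'|}\Big)\lesssim\frac1{s_0}+hs_0\le2h^{2\kappa}.$$

Only $\lesssim1$ choices of $l,\mathbf n$ matter, so these terms tend to zero in mean square. Covering $\mathcal T$ by unit intervals of $s$ proves the claim. ∎

The family of Section III satisfies the additional hypotheses too. By (21), $\nu'/\alpha$ has an irrational limit. For $\omega''$, second-order averaging gives three contributions to the $I^3$ coefficient of $\mathcal E$. They follow from

$$r_+^2=\frac{I\,(30+4\cos2\theta)}{\sqrt{221}},\qquad R_+=\frac{I\,(14.2-4\cos2\theta)}{\sqrt{221}}.$$

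| Origin of the contribution | Value in units of $221^{-3/2}$ |
|---|---|
| Mean of the sextic term $-r_+^4R_+/256$ | $-48.49$ |
| Oscillating part of $-r_+^2R_+/16$ | $-0.72$ |
| Response of the $-$ mode to $-R_+(q_+q_-+p_+p_-)/8$ | $+46.65$ |

The sum is nonzero, so $\omega''\ne0$ for small $I$. Theorems 1 and 2 therefore hold in full for all but countably many small orbits of this family.

## V. SUMMARY

We have determined the large-$N$ purity of a coherent state on a nondegenerate stable periodic orbit. For $1\ll t\ll\sqrt N$ it obeys (18), and the recoherences locked to the orbit are described by the shape function $b$. This makes precise the influence of shape proposed in Ref. [3]. The link with $\langle J_z\rangle$ is not general, since it is reversed on an explicit family at the same couplings.

After the Ehrenfest time, the linear entropy has the plateau value

$$\delta=1-\frac{C_a+C_f+o(1)}{\sqrt N}.$$

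This holds on average up to any power of $N$, and at most times between $N^{1/2+\kappa}$ and $N^{1-\kappa}$. The atoms occupy only $O(\sqrt N)$ of their $N+1$ states. On these orbits and time scales, the complete delocalization seen for $N=9$ does not persist at large $N$.

The results are asymptotic and give no error estimate at $N=9$. We have not checked the hypotheses for the particular orbits plotted in Ref. [3]. Flatness of the plateau beyond $N^{1-\kappa}$ is not established here, and initial conditions on invariant tori or in the chaotic region are not treated.
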